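\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fS}{\mathfrak S}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\ad}{ad}

\title{Reducibility of forced wave equations on $\T^d$\\ by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montalto proved that the wave equation on $\T^d$, with a small quasi-periodic
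modulation of the speed and a small finite rank perturbation, is reducible for
most frequencies. We give a short self-contained proof, with no KAM iteration
and no regularization to high order. After a Liouville transformation, we seek
the conjugacy as a product $e^{X_1}e^{X_2}\cdots$ ordered by frequency. The
conjugacy equation then loses no derivatives, and Banach's fixed point theorem
solves it. For $C^q$ coefficients, the proof also enlarges the range of Sobolev
exponents from $q/2-O(1)$ to $q-O(1)$.
\end{abstract}

\section{Introduction}

Let $\nu,d\ge1$ and let $\Omega\subset\R^\nu$ be compact. Write $H^s_0$ for the
Sobolev space of functions on $\T^d$ with zero average, and
$\mathbf H^s_0=\{(u,\bar u):u\in H^s_0(\T^d;\C)\}$. On these spaces
$\Lambda=\sqrt{-\Delta}\ge1$. An operator is \emph{block diagonal} if it
preserves every eigenspace of $\Lambda$. For $\omega\in\Omega$ consider
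\begin{equation}\label{eq}
\partial_tv=\psi,\qquad
\partial_t\psi=(1+\e a(\omega t))\Delta v+\e R(\omega t)v,
\end{equation}
where $R(\ph)v(x)=\int_{\T^d}K(\ph,x,y)v(y)\,dy$. We assume that
$a\in C^q(\T^\nu;\R)$, and that $K\in C^q(\T^{\nu+2d};\R)$ is symmetric in
$(x,y)$ and has zero average in $x$. A solution in a Sobolev space is understood
to be continuous in that space and $C^1$ in the space with one derivative fewer.

\begin{theorem}\label{main}
Let $q\ge q_0:=(4d+6)\nu+2d+9$ and put $\fS_q:=q-(2d+5)\nu-2d-7$. For all
sufficiently small $\e>0$ there is a closed set $\Omega_\e\subset\Omega$ with
$|\Omega\setminus\Omega_\e|\le C\e$ such that, for each $\omega\in\Omega_\e$,
there are linear operators $\cD$ and $\cW(\ph)$, $\ph\in\T^\nu$, with the
following properties.
\begin{enumerate}
\item $\cD$ is time independent, $L^2$-self-adjoint and block diagonal. It is
bounded from $H^s_0(\T^d;\C)$ to $H^{s-1}_0(\T^d;\C)$ for every $s$.
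\item For $\frac12\le s\le\fS_q$, the map
$\cW(\ph):\mathbf H^s_0\to H_0^{s+1/2}(\T^d;\R)\times H_0^{s-1/2}(\T^d;\R)$
is invertible, and $\cW(\ph)^{\pm1}$ are bounded uniformly in $\ph$ and $\omega$.
\item For these $s$, the function $(v,\psi)(t)=\cW(\omega t)(u(t),\bar u(t))$
solves \eqref{eq} in $H_0^{s+1/2}\times H_0^{s-1/2}$ if and only if $u$ solves
$\partial_tu=-i\cD u$ in $H^s_0$.
\end{enumerate}
In particular, for these $s$, every solution satisfies
$\sup_{t\in\R}\|(v,\psi)(t)\|\le C\|(v,\psi)(0)\|$ in the norm of
$H^{s+1/2}\times H^{s-1/2}$.
\end{theorem}

\paragraph{Previous results.}
Montalto \cite[Theorem 1.1 and Corollary 1.1]{M} proved this for the finite rank
kernels $K=\sum_{k\le N}\big(b_k(\ph,x)c_k(\ph,y)+c_k(\ph,x)b_k(\ph,y)\big)$,
with some $q_0(\nu,d)$ and some $\fS_q\in(\frac12,q)$. His proof gives
$\fS_q=q/2-O_{\nu,d}(1)$. The result includes the Kirchhoff equation linearized
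at a small quasi-periodic function.

His proof, the only one I know, starts with a symmetrization and a change of
time. It then makes $[q/2]$ conjugations and an averaging step to obtain a
smoothing remainder. A quadratic KAM scheme removes this remainder on a
decreasing sequence of parameter sets. As in \cite{BBHM}, the scheme uses
Melnikov conditions that lose space derivatives.

For $d=1$, perturbations of maximal order that depend on $x$ are treated in
\cite{BFPT}, and the top order step there is simplified in \cite{CS}. Alazard
and Shao \cite{AS1,AS2} use paradifferential calculus to replace KAM iteration
by fixed point arguments. Their reducibility theorems concern odd matrix
functions of fixed size and vector fields on tori, and do not cover
Theorem~\ref{main}.

\paragraph{What is new.}
The main contribution is the proof, which rests on two devices.

The first replaces the KAM scheme. The conjugacy equation has the form
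$(\delta U)U^{-1}+Z=P$, where $\delta$ is a derivation whose inverse loses
derivatives. If $U=e^X$ and $Y=\delta X$, then
$(\delta U)U^{-1}=Y+\frac12[X,Y]+\cdots$, and $[X,Y]$ is only as smooth as $X$.
We take instead $U=e^{X_1}e^{X_2}\cdots$, where $X_n$ is the part of $X$ of
frequency $n$. Then
\[
(\delta U)U^{-1}=Y+\sum_{i<n}[X_i,Y_n]+\tfrac12\sum_n[X_n,Y_n]+\cdots .
\]
In every term \emph{the highest frequency falls on $Y$}, so the sum is as smooth
as $Y$ (Lemma~\ref{key}). The equation becomes a contraction in one Banach
space, and Melnikov conditions are imposed once, on the final eigenvalues.

The second replaces the regularization. In our norm, a block diagonal operator
has no spatial frequency. A Fourier multiplier of order $-1$ is therefore
already an admissible perturbation, and the classical Liouville transformation
is the only preparation needed.

The range $\fS_q=q-O_{\nu,d}(1)$ and the extension to kernels of infinite rank
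are by-products.

\paragraph{Borrowed ideas.}
The change of time and the Melnikov conditions with loss are in \cite{M}.
Building a solution from a frequency decomposition of the right-hand side, and
then applying a fixed point theorem, goes back to H\"ormander \cite{H}.
Extending the small divisor inverse to resonant parameters is also done in
\cite{AS2}. Our formula for it follows Bhatia, Davis and McIntosh \cite{BDM}.
Products of exponentials ordered by polynomial degree appear in \cite{DF}.
No result of these papers is used. Besides calculus and Banach's theorem, we
need Weyl's inequality: the ordered eigenvalues of two Hermitian matrices $A,A'$
differ by at most $\|A-A'\|$.

\paragraph{Conventions.}
Put
\[
\tau=(2d+1)\nu+2,\qquad r=q-4\nu-2d-4,\qquad\text{so that}\quad
r\ge2\tau+1,\quad \fS_q=r-\tau-1 .
\]
Let $\gamma=\e/\eta$. We first fix $\eta\in(0,1)$ small, and then take $\e$ so
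small that $\gamma\le\frac1{12}$ and $|\e a|\le\frac12$. Constants $C$ depend on
$q,\nu,d,\Omega,\|a\|_{C^q},\|K\|_{C^q}$ but not on $\e,\eta,\omega$. For integer
vectors, $|\cdot|$ is the $\ell^1$ norm. We work on the closed set
\[
\cO=\{\omega\in\Omega:\ |\omega\cdot\ell|\ge2\gamma|\ell|^{-\nu}
\text{ for all }\ell\in\Z^\nu\setminus\{0\}\},
\]
for which $|\Omega\setminus\cO|\le C\gamma\sum_{\ell\ne0}|\ell|^{-\nu-1}\le C\gamma$.

\section{The norm and the Liouville transformation}

Let $\cH^s=H^s_0(\T^d;\C^2)$, with norm $\|\Lambda^s\cdot\|_{L^2}$, and let
$\|\cdot\|$ be the operator norm on $\cH^0$. Let $\Pi_\alpha$ be the orthogonal
projection onto $\ker(\Lambda-\alpha)$.

A \emph{mode} is a function $e^{i\ell\cdot\ph}M$ of one of two kinds:
\begin{itemize}
\item $M$ is block diagonal. The \emph{degree} of the mode is then $1+|\ell|$.
\item $M=\Pi_\alpha M\Pi_\beta$ with $\alpha\ne\beta$. The degree is then
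$1+|\ell|+\lceil\alpha\rceil+\lceil\beta\rceil$.
\end{itemize}
In both cases its \emph{size} is $\|\Lambda M\|$. We expand a continuous function
$A:\T^\nu\to\cL(\cH^0)$ into modes by splitting each Fourier coefficient into its
off-diagonal blocks and its block diagonal part, the latter kept as one mode. For
$p\ge0$, let $\cA_p$ be the Banach space with norm
\[
\|A\|_p=\sum_{\text{modes of }A}(\text{degree})^p\cdot\text{size}
=\sum_{n\ge1}n^p\|A_n\|_0 ,
\]
where $A_n$ is the sum of the modes of $A$ of degree $n$.

The product of two modes of degrees $n,n'$ is zero or a mode of degree at most
$n+n'-1\le nn'$. Sizes are submultiplicative because $\Lambda\ge1$. Hence $\cA_p$
is a Banach algebra, without unit. A mode of degree $n$ satisfies
$\|\Lambda^sM\Lambda^{-s}\|\le n^{|s|}\|M\|$ and $|\ell|\le n$, so there is a
bounded inclusion
\begin{equation}\label{emb}
\cA_p\subset C^1(\T^\nu;\cL(\cH^s)),\qquad |s|\le p-1 .
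\end{equation}

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. An operator
$A$ is \emph{Hamiltonian} if it preserves real functions and $A^*J+JA=0$. The
elements of $\cA_p$ with Hamiltonian values form a closed real Lie algebra
$\fg_p$. The maps $A\mapsto A_n$ preserve $\fg_p$, because the degree is
invariant under $\ell\mapsto-\ell$ and under $\alpha\leftrightarrow\beta$.

\medskip
We now transform \eqref{eq}. Let $m$ be the average of $\sqrt{1+\e a}$. It lies
in $[\frac12,2]$ and is independent of $\omega$. For $\omega\in\cO$ put
\[
\rho=\frac{\sqrt{1+\e a}}m,\qquad w=\rho^{-1/2},\qquad
\theta(\ph)=\sum_{\ell\ne0}\frac{\hat\rho(\ell)}{i\omega\cdot\ell}e^{i\ell\cdot\ph},
\qquad h(\ph)=\ph+\omega\theta(\ph).
\]
The new time $T(t)=t+\theta(\omega t)$ satisfies $\dot T=\rho(\omega t)>0$ and
$\omega T=h(\omega t)$. Define
\[
S(\ph)=\begin{pmatrix}w&0\\ \omega\cdot\partial_\ph w&w^{-1}\end{pmatrix}
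\begin{pmatrix}(m\Lambda)^{-1/2}&0\\0&(m\Lambda)^{1/2}\end{pmatrix}.
\]
This is a real isomorphism $\cH^s\to H_0^{s+1/2}\times H_0^{s-1/2}$, with uniform
bounds.

\begin{lemma}\label{liou}
For small $\eta$, the substitution $(v,\psi)(t)=S(\omega t)\xi(T(t))$ turns
\eqref{eq} into
\begin{equation}\label{xi}
\frac{d\xi}{dT}=\big(mJ\Lambda+P_\omega(\omega T)\big)\xi ,
\end{equation}
where $P_\omega\in\fg_r$. For some constant $C_1$ and all $\omega,\omega'\in\cO$,
\[
\|P_\omega\|_r\le C_1\e,\qquad
\|P_\omega-P_{\omega'}\|_r\le C_1\eta|\omega-\omega'| .
\]
\end{lemma}

\begin{proof}
Let $p=q-3\nu-3$. We have $\|\rho-1\|_{C^q}+\|w-1\|_{C^q}\le C\e$, so
$|\hat\rho(\ell)|\le C\e|\ell|^{-q}$ for $\ell\ne0$. On $\cO$, the function
$1/(\omega\cdot\ell)$ is bounded by $\gamma^{-1}|\ell|^\nu$ and has Lipschitz
constant at most $\gamma^{-2}|\ell|^{2\nu+1}$. Therefore
\begin{equation}\label{h}
\|h_\omega-\mathrm{id}\|_{C^{p+1}}\le C\eta,\qquad
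\|h_\omega-h_{\omega'}\|_{C^{p+1}}\le C\gamma^{-1}|\omega-\omega'| .
\end{equation}
For small $\eta$, the maps $h^\lambda=(1-\lambda)h_\omega+\lambda h_{\omega'}$,
$0\le\lambda\le1$, are thus diffeomorphisms of $\T^\nu$ whose inverses are
uniformly bounded in $C^{p+1}$.

If $v=w(\omega t)y(T(t))$, then $\dot v=\dot wy+w^{-1}y'$ and
$\ddot v=\ddot wy+w^{-3}y''$. Since $1+\e a=m^2w^{-4}$, equation \eqref{eq} becomes
\[
y''+m^2\Lambda^2y=V(\omega T)y,\qquad
V=\big(\e w^4R-w^3(\omega\cdot\partial_\ph)^2w\big)\circ h^{-1}.
\]
For $\xi=((m\Lambda)^{1/2}y,(m\Lambda)^{-1/2}y')$ this is \eqref{xi}, with
\[
P_\omega=\frac1m\begin{pmatrix}0&0\\ \Lambda^{-1/2}V\Lambda^{-1/2}&0\end{pmatrix}.
\]
It is Hamiltonian because $V$ is real and symmetric.

The operator $V$ is the sum of a scalar $V^0(\ph)$ and an operator with kernel
$V^1(\ph,x,y)$. Before composition with $h^{-1}$, both functions have $C^{p+1}$
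norm $O(\e)$ and Lipschitz constant $O(\e)$ in $\omega$. After composition, they
have $C^p$ norm $O(\e)$ and Lipschitz constant $O(\e/\gamma)=O(\eta)$. This
follows from \eqref{h} and the identity
\[
\partial_\lambda\big(F\circ(h^\lambda)^{-1}\big)
=\big(dF\,(dh^\lambda)^{-1}(h_\omega-h_{\omega'})\big)\circ(h^\lambda)^{-1}.
\]

It remains to see that the linear map $(V^0,V^1)\mapsto P$ is bounded from $C^p$
to $\cA_r$. The $\ell$-th Fourier coefficient of $V^0$ gives a block diagonal
mode of degree $1+|\ell|$ and size at most $C(1+|\ell|)^{-p}\|V^0\|_{C^p}$. The
Fourier coefficient of $V^1$ with index $z\in\Z^{\nu+2d}\setminus\{0\}$ gives a
rank one mode of degree at most $C|z|$ and size at most
$C|z|^{1/2-p}\|V^1\|_{C^p}$. Both series converge in $\cA_r$, since
$p-r=\nu+2d+1$.
\end{proof}

\section{The linear equation}

A \emph{normal form} is an element $Z\in\fg_0$ that is independent of $\ph$,
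block diagonal, and commutes with $J$. The Hamiltonian condition then gives
$Z^*=-Z$. For $A\in\fg_r$, the operator
\[
\mathsf NA=\tfrac12(A_1+JA_1J^{-1})
\]
is a normal form, and $\|\mathsf NA\|_r=\|\Lambda\,\mathsf NA\|\le\|A\|_r$.

Given $\omega$ and a normal form $Z$, set
\[
D=mJ\Lambda+Z,\qquad \delta A=\omega\cdot\partial_\ph A-[D,A].
\]
A mode of degree $n$ satisfies $\|M\Lambda\|\le n\|\Lambda M\|$. So $\delta$ is a
bounded derivation from $\C I+\cA_1$ to $C(\T^\nu;\cL(\cH^0))$. The operators
$e^{tD}$ are real and unitary, and they commute with $\Lambda$ and $J$.

For $\sigma=\pm1$, let $E_{\alpha,\sigma}$ be the finite dimensional space on
which $\Lambda=\alpha$ and $J=i\sigma$. List the eigenvalues of the Hermitian
operator $-iD$ on each $E_{\alpha,\sigma}$ in increasing order. This gives an
orthonormal basis $(e_k)$ of $\cH^0$ with
\[
\Lambda e_k=\alpha_ke_k,\qquad Je_k=i\sigma_ke_k,\qquad De_k=i\mu_ke_k ,
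\]
where the labels $\alpha_k,\sigma_k$ do not depend on $Z$. The derivation
$\delta$ multiplies the entry $\langle\hat A(\ell)e_{k'},e_k\rangle$ by
$i(\omega\cdot\ell-\mu_k+\mu_{k'})$.

The \emph{degree} of the triple $(\ell,k,k')$ is the degree of the mode that
contains this entry. The triple is \emph{trivial} if $\ell=0$,
$\alpha_k=\alpha_{k'}$ and $\sigma_k=\sigma_{k'}$. Thus $\mathsf N$ keeps exactly
the trivial entries. We call $(\omega,Z)$ \emph{nonresonant} if
\begin{equation}\label{mel}
|\omega\cdot\ell-\mu_k+\mu_{k'}|\ge\gamma n^{-\tau}
\quad\text{for every $n$ and every nontrivial triple of degree }n .
\end{equation}

\begin{lemma}\label{lin}
For every $\omega$ and every normal form $Z$ there is a linear map
$G_{\omega,Z}:\fg_r\to\fg_{r-\tau}$ such that
\begin{align*}
\|G_{\omega,Z}Y\|_{r-\tau}&\le C\gamma^{-1}\|Y\|_r,\\
\|G_{\omega,Z}Y-G_{\omega',Z'}Y\|_0
&\le C\gamma^{-2}\big(|\omega-\omega'|+\|Z-Z'\|\big)\|Y\|_r .
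\end{align*}
If $(\omega,Z)$ is nonresonant and $\mathsf NY=0$, then $X=G_{\omega,Z}Y$
satisfies $\delta X_n=Y_n$ for all $n$.
\end{lemma}

\begin{proof}
Choose a real Schwartz function $\chi$ with integral $1$ and Fourier transform
supported in $[-1,1]$. The function $f(t)=\int_{-\infty}^t\chi-\mathbf 1_{t>0}$
decays rapidly. Integration by parts gives $\int f(t)e^{ixt}dt=1/(ix)$ for
$|x|\ge1$. With $\kappa_n=\gamma n^{-\tau}$, define $X=G_{\omega,Z}Y$ by
\[
X_n(\ph)=\int_\R f(\kappa_nt)\,e^{-tD}Y_n(\ph+\omega t)e^{tD}\,dt ,
\]
where the integral is taken block by block.

The map $A\mapsto e^{-tD}A(\cdot+\omega t)e^{tD}$ preserves the Hamiltonian
property, and the degree and size of each mode. Hence $X_n$ is Hamiltonian and
$\|X_n\|_0\le C\kappa_n^{-1}\|Y_n\|_0$, which is the first bound.

By Duhamel's formula, $\|e^{tD}-e^{tD'}\|\le|t|\,\|Z-Z'\|$. So replacing
$(\omega,Z)$ by $(\omega',Z')$ changes $X_n$, in the norm $\|\cdot\|_0$, by at most
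\[
\big(n|\omega-\omega'|+2\|Z-Z'\|\big)\|Y_n\|_0\int_\R|t\,f(\kappa_nt)|\,dt .
\]
The integral is $C\kappa_n^{-2}$ and $r\ge2\tau+1$, so the second bound follows.

Finally, $G_{\omega,Z}$ multiplies an entry of degree $n$ by
$\int f(\kappa_nt)e^{ixt}dt$, where $x=\omega\cdot\ell-\mu_k+\mu_{k'}$. This equals
$1/(ix)$ when $|x|\ge\kappa_n$, which proves the last assertion.
\end{proof}

\section{Ordered products lose no derivatives}

Write $(\ad X)Y=[X,Y]$, and define
\begin{equation}\label{Q}
Q(X,Y)=\sum_{n\ge1}\int_0^1
\big(e^{\ad X_1}\cdots e^{\ad X_{n-1}}e^{t\ad X_n}-1\big)Y_n\,dt .
\end{equation}
This expression is linear in $Y$ and vanishes for $X=0$. It is Hamiltonian when
$X$ and $Y$ are.

\begin{lemma}\label{key}
Let $\|X\|_0,\|X'\|_0\le1$ and $Y\in\cA_r$.
\begin{enumerate}
\item[(a)] The series \eqref{Q} converges in $\cA_r$, and
$\|Q(X,Y)-Q(X',Y)\|_r\le C\|X-X'\|_0\|Y\|_r$.
\item[(b)] Suppose that $X\in\cA_p$ with $p\ge1$, and that $\delta X_n=Y_n$ for
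all $n$. Then $U=\lim e^{X_1}\cdots e^{X_n}$ exists and is invertible in
$I+\cA_p$. Moreover, $\|U^{\pm1}-I\|_p\le e^{\|X\|_p}-1$ and
\[
(\delta U)U^{-1}=Y+Q(X,Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expand the exponentials in the $n$-th summand of \eqref{Q}. The part of order
$k\ge1$ in $X$ is
\[
Q_{n,k}(X)=\sum_{k_1+\dots+k_n=k}
\frac{(\ad X_1)^{k_1}\cdots(\ad X_n)^{k_n}\,Y_n}{k_1!\cdots k_n!\,(k_n+1)} .
\]
Put $x_i=\|X_i\|_0+\|X'_i\|_0$, so that $\sum x_i\le2$. Replace $X$ by $X'$ in one
factor at a time. The multinomial theorem gives
\begin{align*}
\|Q_{n,k}(X)-Q_{n,k}(X')\|_0
&\le2^k\|Y_n\|_0\sum_{i\le n}\|X_i-X_i'\|_0\,
\frac{\partial}{\partial x_i}\frac{(x_1+\dots+x_n)^k}{k!}\\
&\le\frac{4^k}{(k-1)!}\|X-X'\|_0\|Y_n\|_0 .
\end{align*}
Every product in $Q_{n,k}$ has $k+1$ factors of degree at most $n$, so its modes
have degree at most $(k+1)n$. Hence
\[
\sum_{n,k}\|Q_{n,k}(X)-Q_{n,k}(X')\|_r
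\le\|X-X'\|_0\sum_{k\ge1}\frac{4^k(k+1)^r}{(k-1)!}\sum_{n\ge1}n^r\|Y_n\|_0 .
\]
This is the required estimate. Taking $X'=0$ proves convergence.

(b) Since $\sum\|X_n\|_p=\|X\|_p$, the products $U^{(n)}=e^{X_1}\cdots e^{X_n}$
and their inverses converge in $I+\cA_p$, with the stated bound. The Leibniz rule
and the identity $\delta(e^{A})e^{-A}=\int_0^1e^{t\ad A}\delta A\,dt$ give
\[
(\delta U^{(n)})(U^{(n)})^{-1}=\sum_{j\le n}\int_0^1
e^{\ad X_1}\cdots e^{\ad X_{j-1}}e^{t\ad X_j}Y_j\,dt .
\]
Let $n\to\infty$, using that $\delta$ is bounded on $\C I+\cA_1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1. The contraction}

For $\omega\in\cO$ and $B$ in the ball $\|B\|_r\le2C_1\e$ of $\fg_r$, define
\[
Z=\mathsf NB,\qquad Y=B-Z,\qquad X=G_{\omega,Z}Y,\qquad
F_\omega(B)=P_\omega-Q(X,Y).
\]
Primes will denote the same objects for a second pair $(\omega',B')$. Since
$\e/\gamma=\eta\le1$, Lemma~\ref{lin} gives
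\[
\|X\|_{r-\tau}\le C\eta,\qquad
\|X-X'\|_0\le C\gamma^{-1}\big(\|B-B'\|_r+|\omega-\omega'|\big).
\]
For small $\eta$, Lemma~\ref{key}(a) applies. Thus $F_\omega(B)\in\fg_r$, and
\begin{align*}
\|F_\omega(B)-F_{\omega'}(B')\|_r
&\le\|P_\omega-P_{\omega'}\|_r+C\|X-X'\|_0\|Y\|_r+C\|X'\|_0\|Y-Y'\|_r\\
&\le C_2\eta\big(\|B-B'\|_r+|\omega-\omega'|\big).
\end{align*}
Fix $\eta$ so that also $C_2\eta\le\frac15$ and $C_1\eta\le\frac14$. Since
$F_\omega(0)=P_\omega$ has norm at most $C_1\e$, the map $F_\omega$ is a
contraction of the ball into itself. Let $B_\omega$ be its fixed point, and let
$Z_\omega=\mathsf NB_\omega$. The radius of the ball and the last estimate give
\begin{equation}\label{Z}
\|\Lambda Z_\omega\|\le\tfrac12\gamma,\qquad
\|Z_\omega-Z_{\omega'}\|\le\tfrac14|\omega-\omega'| .
\end{equation}

\subsection*{Step 2. The good frequencies}

Let $\Omega_\e$ be the set of $\omega\in\cO$ for which $(\omega,Z_\omega)$ is
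nonresonant. By \eqref{Z} and Weyl's inequality,
\begin{equation}\label{mu}
|\mu_k(\omega)-\sigma_km\alpha_k|\le\frac{\gamma}{2\alpha_k},\qquad
|\mu_k(\omega)-\mu_k(\omega')|\le\tfrac14|\omega-\omega'| .
\end{equation}
In particular, $\Omega_\e$ is closed. Consider a nontrivial triple of degree $n$,
and put
\[
x(\omega)=\omega\cdot\ell-\mu_k+\mu_{k'},\qquad
\alpha=\min(\alpha_k,\alpha_{k'}),\qquad L=2+\max_\Omega|\omega| .
\]
Recall that $m\ge\frac12$ and $\gamma\le\frac1{12}$.

\smallskip\noindent
\emph{Case 1: $\ell=0$.} If $\sigma_k\ne\sigma_{k'}$, then $|x|\ge1-\gamma$.
Otherwise $\alpha_k^2$ and $\alpha_{k'}^2$ are distinct integers, and
$n\ge\alpha$. So
$|\alpha_k-\alpha_{k'}|\ge\sqrt{\alpha^2+1}-\alpha\ge1/(3\alpha)$, and
$|x|\ge(\frac16-\gamma)/\alpha\ge\gamma/n$. Thus \eqref{mel} holds on all of $\cO$.

\smallskip\noindent
\emph{Case 2: $\ell\ne0$ and $\alpha_k=\alpha_{k'}>Ln^\nu$.} If
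$\sigma_k=\sigma_{k'}$, then
$|x|\ge2\gamma n^{-\nu}-\gamma/\alpha\ge\gamma n^{-\nu}$. Otherwise
$|x|\ge\alpha-|\omega|n-\gamma\ge1$. Again \eqref{mel} holds on all of $\cO$.

\smallskip\noindent
\emph{Case 3: all other triples.} These satisfy $0<|\ell|<n$ and
$\alpha_k,\alpha_{k'}\le Ln^\nu$. There are $O(\lambda^d)$ indices $k$ with
$\alpha_k\le\lambda$, so there are at most $Cn^{\nu+2d\nu}=Cn^{\tau-2}$ such
triples of degree $n$. If $\omega-\omega'$ is parallel to $\ell$, then \eqref{mu}
gives $|x(\omega)-x(\omega')|\ge\frac12|\omega-\omega'|$. So the set where
$|x|<\gamma n^{-\tau}$ meets each line parallel to $\ell$ in a set of diameter at
most $4\gamma n^{-\tau}$. By Fubini's theorem, its measure is at most
$C\gamma n^{-\tau}$.

\smallskip
Summing over the triples, we obtain
$|\Omega\setminus\Omega_\e|\le C\gamma+C\gamma\sum_nn^{-2}\le C\e/\eta$. This is
$O(\e)$, because $\eta$ is now fixed.

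\subsection*{Step 3. The conjugacy}

Let $\omega\in\Omega_\e$, and let $X,Y,Z$ correspond to the fixed point
$B_\omega$. Since $\mathsf NY=0$, Lemma~\ref{lin} gives $\delta X_n=Y_n$.
Lemma~\ref{key}(b) then gives a real $U$ with $\|U^{\pm1}-I\|_{r-\tau}\le C$ and
\[
(\delta U)U^{-1}=Y+Q(X,Y)=P_\omega-Z .
\]
By the definitions of $\delta$ and $D$, this says that
\[
\omega\cdot\partial_\ph U+UD=(mJ\Lambda+P_\omega)U .
\]

Let $\frac12\le s\le\fS_q=r-\tau-1$. By \eqref{emb}, $U^{\pm1}$ are $C^1$ families
of bounded operators on both $\cH^s$ and $\cH^{s-1}$. Hence
$\xi=U(\omega T)\zeta$ solves \eqref{xi} in $\cH^s$ if and only if $\zeta'=D\zeta$,
that is, if and only if $\zeta(T)=e^{TD}\zeta_0$ with $\zeta_0\in\cH^s$. Now
$T=t+\theta(\omega t)$ and $\omega T=h(\omega t)$. By Lemma~\ref{liou}, the real
solutions of \eqref{eq} in $H_0^{s+1/2}\times H_0^{s-1/2}$ are therefore exactly
\begin{equation}\label{W}
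(v,\psi)(t)=\cW(\omega t)\,e^{tD}\zeta_0,\qquad
\cW(\ph):=S(\ph)\,U(h(\ph))\,e^{\theta(\ph)D},
\end{equation}
with $\zeta_0\in\cH^s$ real. The factor $e^{\theta(\ph)D}$ restores the original
time. It is an isometry of $\cH^s$, so $\cW(\ph)^{\pm1}$ are uniformly bounded.

Finally, identify a real pair $\zeta=(\zeta_1,\zeta_2)$ with
$(u,\bar u)\in\mathbf H^s_0$, where $u=(\zeta_1+i\zeta_2)/\sqrt2$. Then $J$
becomes multiplication of $u$ by $-i$. We have $D=J(m\Lambda-JZ)$, and
$m\Lambda-JZ$ is real, symmetric, block diagonal and commutes with $J$. It
therefore acts on $u$ as a complex linear, self-adjoint, block diagonal operator
$\cD$. Since $\cD-m\Lambda$ is bounded and block diagonal, $\cD$ maps $H^s_0$
boundedly to $H^{s-1}_0$ for every $s$. The equation $\partial_t\zeta=D\zeta$
becomes $\partial_tu=-i\cD u$.

This proves assertions 1--3. The bound on solutions follows from \eqref{W},
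because $e^{tD}$ is an isometry of $\cH^s$. \qed

\begin{remark}[a threshold linear in $\nu$ and $d$]
The theorem in \cite{M} does not specify $q_0$, but its proof gives a value linear
in $\nu$ and $d$, larger than $8\nu+64d$. The following optional addition proves
Theorem~\ref{main} with
\[
q_0=8\nu+8d+9,\qquad \fS_q=q-6\nu-6d-7 .
\]
Run the proof with $\tau=2\nu+2d+2$ and $r=q-4\nu-4d-4$. Let $g$ be an orthogonal
map of the real $\alpha$-eigenspace of $\Lambda$ in $L^2_0(\T^d)$. Extend it by the
identity, and let it act on both components.

In the proof of Lemma~\ref{liou}, only Fourier coefficients of $V^1$ with
$|z|\ge\alpha$ contribute to $gPg^{-1}-P$. The $2d$ spare derivatives thus give
$\|gPg^{-1}-P\|_r\le C\e\alpha^{-2d}$. Conjugation by $g$ is an isometry of $\fg_r$
that commutes with the contraction $B\mapsto Q(X,Y)$. Hence
$\|gZg^{-1}-Z\|\le C\e\alpha^{-2d}\le\frac12\gamma\alpha^{-2d}$ for small $\eta$.

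The average of $gZg^{-1}$ over all $g$ is scalar on $E_{\alpha,\sigma}$, since it
commutes with the whole orthogonal group. So any two eigenvalues $\mu_k,\mu_{k'}$
on $E_{\alpha,\sigma}$ differ by at most $\gamma\alpha^{-2d}$. In Step~2 we may
therefore replace $Ln^\nu$ by $Ln^{1+\nu/(2d)}$. Case~3 then has at most
$Cn^{2\nu+2d}=Cn^{\tau-2}$ triples of degree $n$, and the rest of the proof is
unchanged.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AS1} T. Alazard and C. Shao, \emph{KAM via standard fixed point
theorems}, arXiv:2312.13971.

\bibitem{AS2} T. Alazard and C. Shao, \emph{Paracomposition operators and
paradifferential reducibility}, arXiv:2410.17211.

\bibitem{BBHM} P. Baldi, M. Berti, E. Haus and R. Montalto, \emph{Time
quasi-periodic gravity water waves in finite depth}, Invent. Math. 214 (2018),
739--911.

\bibitem{BFPT} M. Berti, R. Feola, M. Procesi and S. Terracina,
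\emph{Reducibility of Klein--Gordon equations with maximal order perturbations},
arXiv:2402.11377.

\bibitem{BDM} R. Bhatia, C. Davis and A. McIntosh, \emph{Perturbation of spectral
subspaces and solution of linear operator equations}, Linear Algebra Appl. 52/53
(1983), 45--67.

\bibitem{CS} A. Chatzikaleas and J. Smulevici, \emph{Null coordinates for
quasi-periodic $(1+1)$-dimensional wave operators on the circle with applications
to reducibility}, arXiv:2502.04826.

\bibitem{DF} A. J. Dragt and J. M. Finn, \emph{Lie series and invariant functions
for analytic symplectic maps}, J. Math. Phys. 17 (1976), 2215--2227.

\bibitem{H} L. H\"ormander, \emph{On the Nash--Moser implicit function theorem},
Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 255--259.

\bibitem{M} R. Montalto, \emph{A reducibility result for a class of linear wave
equations on $\T^d$}, Int. Math. Res. Not. (2019), no.~6, 1788--1862;
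arXiv:1702.06880.

\end{thebibliography}
\end{document}
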